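\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\de}{\delta}

\begin{document}

\title[Periodicity and integrability for the cube recurrence]{A linear proof of periodicity and integrability for the cube recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galashin proved that the cube recurrence in a triangle is periodic, as conjectured by Henriques, and that its values are Laurent polynomials. We give a short self-contained proof, based on one family of solutions of the associated linear problem. Together with the matrix-tree theorem, the same family yields Galashin's linear recurrences in a cylinder and the grove formula for their coefficients.
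\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The \emph{cube recurrence} is a quadratic relation between the values of a function at the eight corners of a cube. In soliton theory it is Miwa's discrete BKP equation~\cite{Miwa}. Propp~\cite{Propp} brought it into combinatorics, Fomin and Zelevinsky~\cite{FZ} proved its Laurent property, and Carroll and Speyer~\cite{CS} identified its monomials with forests called \emph{groves}.

Galashin~\cite{Gal} found that it obeys analogs of Zamolodchikov periodicity and integrability. In a triangle its values are Laurent polynomials and are periodic in time, which settles a conjecture of Henriques~\cite{Hen}. His proof translates the dynamics into mutations of pseudoline arrangements and then applies a theorem of Henriques and Speyer~\cite{HS}. The difficulty lies in that theorem, whose proof uses the simple connectivity of a complex of rhombus tilings, a computation around a cycle of eight flips, and the caterpillar method of~\cite{FZ}. In a cylinder the values satisfy linear recurrences whose coefficients count groves. Here Galashin degenerates the formula of~\cite{CS}, encodes groves by nonintersecting paths, and applies~\cite{GP} after correcting for the path families that do not come from groves. We know of no other proofs of these results.

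In this note we solve a linear equation on the squares of the cubic lattice and observe that the solution is constant along certain lines in the boundary. Reading it at the two ends of such a line gives periodicity next to the boundary. Reading it where the line meets the initial data gives the Laurent property there. All other values are Pfaffians in these. The proof for the triangle occupies Section~\ref{sec:per} and quotes no earlier result. The cylinder is treated in Section~\ref{sec:cyl}, where the only result quoted is a matrix-tree theorem. We do not discuss the torus, for which the result of~\cite{Gal} is a direct corollary of~\cite{CS}.

Several ingredients are known. The linear equation is the discrete Moutard equation, whose compatibility condition is the cube recurrence~\cite{DJM,NS}; its coefficients also appear as the network weights in~\cite{Gal}. The skew form in Section~\ref{sec:pf} is the potential of the Moutard transformation~\cite{NS,Dol}, and Pfaffians occur in related settings in~\cite{Dol,HS,KW1}. Deriving periodicity from a linear difference equation is the method familiar from frieze patterns~\cite{Cox} and from Volkov's work~\cite{Vol} on $Y$-systems. For the passage to harmonic functions see~\cite{DGNS,GK}, and for exterior powers of transfer matrices see~\cite{GP}. Our contribution is the choice of solutions adapted to the boundary, and the proofs that result from it.

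\section{Main results}

\subsection{The cube recurrence}
We keep the notation of~\cite{Gal}. Put $e_{12}=(1,-1,0)$, $e_{23}=(0,1,-1)$, $e_{31}=(-1,0,1)$. A vertex $v=(i,j,k)\in\Z^3$ is \emph{red}, \emph{green} or \emph{blue} according as the residue $\epsilon_v$ of $j-k$ modulo $3$ is $0$, $1$ or $2$. In each region below, $f_v(t)$ is defined for all integers $t\equiv\epsilon_v\pmod 3$. At boundary vertices $f_v(t)=1$. At the other vertices $f_v(\epsilon_v)=x_v$ is a variable, and
\begin{equation}\label{eq:rec}
f_v(t+3)f_v(t)=\sum_{e\in\{e_{12},e_{23},e_{31}\}}f_{v+e}(t+2)\,f_{v-e}(t+1).
\end{equation}
All values are subtraction-free, so they are nonzero elements of the field $K$ of rational functions in the $x_v$. Let $R=\Z[x_v^{\pm1}]\subset K$ be the ring of Laurent polynomials.

\subsection{Cube recurrence in a triangle}
For $m\ge3$ let $\Delta_m=\{(i,j,k)\in\Z_{\ge0}^3: i+j+k=m\}$, with boundary $ijk=0$. Denote the corresponding solution by $f^\Delta$, and put $\sigma(i,j,k)=(j,k,i)$.

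\begin{theorem}[{\cite[Theorem 2.3]{Gal}}]\label{thm:tri}
For all $v\in\Delta_m$ and $t\equiv\epsilon_v\pmod3$ we have $f^\Delta_v(t)\in R$ and
\[f^\Delta_{\sigma v}(t+2m)=f^\Delta_v(t).\]
In particular, $f^\Delta_v(t+6m)=f^\Delta_v(t)$.
\end{theorem}

\subsection{Cube recurrence in a cylinder}
For $m\ge2$ and $n\ge1$ let $\cS_m=\{(i,j,k): i+j+k=0,\ 0\le i\le m\}$, with boundary lines $i=0$ (bottom) and $i=m$ (top). Put $g=ne_{23}$, impose $x_{v+3g}=x_v$, and denote the solution by $f^\cO$.

Joining each green vertex to its six neighbors cuts the plane into lozenges, each with a green diagonal and a red--blue diagonal.

\begin{definition}
A \emph{grove} is a $3g$-invariant forest $\Phi$ on the vertex set $\cS_m$ all of whose components meet both boundary lines. Its edges must consist of one diagonal of each lozenge in the strip, together with all unit red--blue segments of the boundary lines. Its weight is $\wt(\Phi)=\prod x_v^{\deg_\Phi(v)-2}$, the product being over non-boundary vertices modulo $3g$.
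\end{definition}

A green component has only one vertex on each boundary line, since otherwise it would cut off a red vertex from the other line. If these two vertices are $(0,j,k)$ and $(m,j',k')$, put $h(\Phi)=(j'-j+2m)/3$. By planarity this integer does not depend on the component. Set
\[J_h=\sum_{h(\Phi)=h}\wt(\Phi),\qquad Q(\lambda)=\sum_h(-1)^{m-h}J_h\lambda^h .\]
We will see that $0\le h(\Phi)\le m$ and $J_0=J_m=1$. Let $Q^{[e_r]}$ be the monic polynomial whose roots are the $\binom mr$ products of $r$ of the $m$ roots of $Q$.

\begin{theorem}[{\cite[Theorems 2.5, 2.7, 2.8]{Gal}}]\label{thm:cyl}
Let $v=(i,j,k)\in\cS_m$ with $0<i<m$, and let $t\equiv\epsilon_v\pmod3$.
\begin{enumerate}
\item For large $\ell$, the sequence $f^\cO_{v+\ell g}(t+2\ell n)$ satisfies the linear recurrence with characteristic polynomial $Q^{[e_i]}$. Thus the coefficients are $(-1)^hJ_h$ for $i=1$, and $(-1)^hJ_{m-h}$ for $i=m-1$.
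\item For large $\ell$, the sequence $f^\cO_v(t+3\ell)$ satisfies a linear recurrence with coefficients in $R$, the first and last of which are $\pm1$.
\end{enumerate}
\end{theorem}

\subsection{Examples}
The statements above correct two slips of indexing in the 2017 arXiv text of~\cite{Gal}, as the following examples explain.

\begin{example}\label{ex:tri}
Let $m=5$, let $x_{(1,3,1)}=3$, and set the other variables to $1$. At times $10,11,12$ the only value different from $1$ is $f^\Delta_{(3,1,1)}(12)=3$; see \cite[Table~1]{Gal}. This agrees with $\sigma(1,3,1)=(3,1,1)$. In \cite[Theorem 2.3]{Gal} the rotation is printed on the other side of the equation. Its position here is forced by $\epsilon_{\sigma v}\equiv\epsilon_v+2m\pmod 3$.
\end{example}

\begin{example}
Let $m=3$ and $n=1$. Set the blue variable with $i=2$ to $2$ and the others to $1$. Then $J_1=12$ and $J_2=33/2$. The values at times $0,2,4,6$ are $1,1,10,154$ for $i=1$ and $1,2,13,124$ for $i=2$, and
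\[154-\tfrac{33}2\cdot10+12\cdot1-1=0,\qquad 124-12\cdot13+\tfrac{33}2\cdot2-1=0.\]
No positive sequence satisfies both recurrences, as one sees by subtracting them. So the index $m-i$ printed in~\cite{Gal} should be $i$; equivalently, the $J_h$ there should be read in reverse order.
\end{example}

\section{Periodicity}\label{sec:per}

\subsection{Background on the linear problem}
We use lattice points $p=(a,b,c)\in\Z^3$, with unit vectors $\de_1,\de_2,\de_3$. The \emph{height} of $p$ is $a+b+c$. Let $D$ be one of the following two domains, and define $F$ on it as shown:
\begin{align*}
D^\Delta&=\{a\le b\le c\le a+m\}, & F(a,b,c)&=f^\Delta_{(b-a,\;a+m-c,\;c-b)}(a+b+c+m),\\
D^\cO&=\{a\le b\le a+m\}, & F(a,b,c)&=f^\cO_{(b-a,\;a-c,\;c-b)}(a+b+c).
\end{align*}
Each pair $(v,t)$ occurs exactly once. The steps $\de_1,\de_2,\de_3$ raise $t$ by one and move $v$ by $-e_{12},-e_{31},-e_{23}$. A \emph{wall} is the part of $D$ where one of the defining inequalities is an equality, so $F=1$ on the walls. \emph{We put $F=0$ outside $D$.}

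When a base point $q$ is given, subscripts denote corners of the unit cube at $q$: thus $F_0=F(q)$, $F_{13}=F(q+\de_1+\de_3)$, and so on. Then
\begin{equation}\label{eq:cube}
F_0F_{123}=F_1F_{23}+F_2F_{13}+F_3F_{12}
\end{equation}
for every $q\in D$ lying on at most one wall. Off the walls this is~\eqref{eq:rec}. On a single wall two products vanish and it reads $1=1$. Until Section~\ref{sec:proof} we use only that $F$ is nonzero on $D$, equals $1$ on the walls, and satisfies~\eqref{eq:cube}.

For a function $G\colon\Z^3\to K$ vanishing outside $D$, consider the expression
\[F(p+d+d')G(p)-F(p)G(p+d+d')-F(p+d)G(p+d')-F(p+d')G(p+d),\]
which is attached to a unit square. Call it $A(p)$, $B(p)$ or $C(p)$ according as $(d,d')$ is $(\de_1,\de_2)$, $(\de_2,-\de_3)$ or $(-\de_1,-\de_3)$. It is zero whenever two adjacent corners of the square lie outside $D$. Put $\psi=G/F$ on $D$ and $\psi=0$ elsewhere. If $p$ and $p+d+d'$ lie in $D$, the expression vanishes exactly when
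\begin{equation}\label{eq:mou}
\psi(p)-\psi(p+d+d')=\frac{F(p+d)F(p+d')}{F(p)F(p+d+d')}\bigl(\psi(p+d)+\psi(p+d')\bigr).
\end{equation}

The six faces of the cube at $q$ carry the expressions
{\small
\begin{align*}
A_0&=F_{12}G_0-F_0G_{12}-F_1G_2-F_2G_1, & A_3&=F_{123}G_3-F_3G_{123}-F_{13}G_{23}-F_{23}G_{13},\\
B_3&=F_2G_3-F_3G_2-F_{23}G_0-F_0G_{23}, & B_{13}&=F_{12}G_{13}-F_{13}G_{12}-F_{123}G_1-F_1G_{123},\\
C_{13}&=F_0G_{13}-F_{13}G_0-F_1G_3-F_3G_1, & C_{123}&=F_2G_{123}-F_{123}G_2-F_{12}G_{23}-F_{23}G_{12}.
\end{align*}}%
Put $Z=F_{12}G_3+F_{13}G_2-F_{23}G_1-F_0G_{123}$. If~\eqref{eq:cube} holds at $q$, comparing the coefficients of the values of $G$ gives
\begin{equation}\label{eq:three}
\begin{aligned}
F_{12}A_3+F_{23}B_{13}-F_{13}C_{123}&=F_{123}Z,\\
F_{23}A_0+F_{12}B_3-F_0C_{123}&=F_2Z,\\
F_0B_{13}-F_{13}A_0-F_{12}C_{13}&=F_1Z.
\end{aligned}
\end{equation}
Equation~\eqref{eq:cube} is used once in each line, for the coefficient of $G_{123}$, $G_2$ and $G_1$ respectively.

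\subsection{A family of solutions}

\begin{definition}\label{def:G}
For $s\in\Z$ let $T^s=\{(a,b,c)\in D: b\le s<c\}$ if $D=D^\Delta$, and $T^s=\{(a,b,c)\in D: b\le s\}$ if $D=D^\cO$. Let $G=G^s$ be the function that vanishes outside $T^s$ and satisfies
\[G(a,s,c)=F(a,s+1,c)\ \text{ for }a\le s,\qquad A(p)=0\ \text{ for }p=(a,b,c)\in T^s\text{ with }b<s.\]
We write $\psi^s$ for the corresponding function $\psi$.
\end{definition}

The first condition reads $0=0$ when $(a,s,c)\notin T^s$. The second determines $G(p)$ by descending induction on $a+b$, because $p+\de_1+\de_2\in D$.

\begin{lemma}\label{lem:G}
The function $G=G^s$ has the following properties.
\begin{enumerate}
\item $B_3=C_{13}=0$ at every $q=(a,b,c)\in\Z^3$ with $b\le s$, where for $D=D^\Delta$ we also assume $c>s$.
\item $G(a,a,c)=F(s,s+1,c)$ whenever $(a,a,c)\in D$ and $a\le s$.
\item If $D=D^\Delta$, then $G(a,b,s+1)=F(a,b,s)$ whenever $(a,b,s+1)\in T^s$.
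\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $q\notin D$, then $q+\de_3$ violates the same inequality as $q$. If $D=D^\Delta$ and $q=(a,a,a+m)$, then the corners $1,13,3,23$ lie outside $D$. In both cases each of the two squares has two adjacent corners outside $D$, and we are done. Otherwise $q\in T^s$ and~\eqref{eq:cube} holds at $q$. We use descending induction on $a+b$.

Suppose $b=s$. Then $G_0=F_2$, $G_3=F_{23}$ and $G_2=G_{23}=0$, so $B_3=0$. If $a=s$, the corners $1$ and $13$ lie outside $D$, so $C_{13}=0$. If $a<s$, then $G_1=F_{12}$ and $G_{13}=F_{123}$, and $C_{13}=0$ is equation~\eqref{eq:cube}.

Suppose $b<s$. Then $A_0=0$ by definition. Also $A_3=0$, either by definition or because the corners $3$ and $23$ lie outside $D$. The statement at $q+\de_1$ and at $q+\de_2$ gives $B_{13}=C_{123}=0$. The corners $12$ and $123$ lie in $D$, so $F_{12}F_{123}\ne0$. The three lines of~\eqref{eq:three} now give $Z=0$, $B_3=0$ and $C_{13}=0$.

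(2) For $p=(a,a,c)\in T^s$ with $a<s$, the equation $A(p)=0$ reads $G(a,a,c)=G(a+1,a+1,c)$. Moreover $G(s,s,c)=F(s,s+1,c)$. If $(a,a,c)\notin T^s$, then $D=D^\Delta$ and $c\le s$, so both sides vanish.

(3) We must show $G_3=F_0$ at $q=(a,b,s)$. For $b=s$ both sides are $1$. For $b<s$, descending induction on $a+b$ gives $G_{13}=F_1$, $G_{23}=F_2$ and $G_{123}=F_{12}$, where the first equality reads $0=0$ if $a=b$. Since $b<s<a+m$, equation~\eqref{eq:cube} holds at $q$, and $A_3=0$ becomes $F_{123}G_3=F_{123}F_0$ with $F_{123}\neq0$.
\end{proof}

\subsection{A Pfaffian formula}\label{sec:pf}
For $u\in K^r$ and $\omega\in\bigwedge^2K^r$, define an element of $\bigwedge^rK^r=K$ by
\[\Pf(u,\omega)=\begin{cases}\omega^\nu/\nu!&\text{if }r=2\nu,\\ (-1)^\nu\,u\wedge\omega^\nu/\nu!&\text{if }r=2\nu+1.\end{cases}\]
If $\omega$ is written as a sum of decomposable terms, then $\omega^\nu/\nu!$ is the sum of the products of $\nu$ distinct terms. In particular, $\Pf$ is a polynomial with integer coefficients in the coordinates of $u$ and $\omega$.

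Fix $(a,b,c)\in D$ with $r=b-a>0$, and put
\[\Psi(p)=\bigl(\psi^a(p),\dots,\psi^{b-1}(p)\bigr)\in K^r,\qquad
\omega(p)=\sum_{j\ge0}(-1)^j\,\Psi(p+j\de_2)\wedge\Psi(p+(j+1)\de_2).\]
The vectors $u_j=\Psi(a,a+j,c)$ vanish for $j\ge r$. The vectors $u_0,\dots,u_{r-1}$ form a triangular matrix with diagonal entries $F(a,s+1,c)/F(a,s,c)$ for $a\le s<b$, and the product of these entries is $F(a,b,c)$. Since $\omega(a,a,c)=u_0\wedge u_1-u_1\wedge u_2+\cdots$, only one product survives in the Pfaffian, and
\begin{equation}\label{eq:pf}
F(a,b,c)=u_0\wedge\dots\wedge u_{r-1}=\Pf\bigl(\Psi(a,a,c),\,\omega(a,a,c)\bigr).
\end{equation}

\begin{proposition}\label{prop:pf}
Let $D=D^\Delta$, and put $w_z=\bigl(F(s,s+1,z)\bigr)_{a\le s<b}\in K^r$. Then
\[F(a,b,c)=\Pf\Bigl(w_c,\ \sum_{z=a}^{c-1}(-1)^{c-1-z}\,w_z\wedge w_{z+1}\Bigr).\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:G}(2), $\Psi(a,a,z)=w_z$ for $a\le z\le c$. Fix $z$ with $a\le z<c$, and now write $u_j=\Psi(a,a+j,z)$ and $u_j'=\Psi(a,a+j,z+1)$. We claim that
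\[(u_j'-u_{j+1})\wedge(u_{j+1}'+u_j)=0\qquad(j\ge0).\]
If $a+j\ge z$, then $u_j=u'_{j+1}=0$. Otherwise, by~\eqref{eq:mou}, it suffices to check that $B_3=0$ at $q=(a,a+j,z)$ for every $G^s$. For $a+j\le s<z$ this is Lemma~\ref{lem:G}(1). For $s=z$ we have $G_0=G_2=0$, while $G_3=F_0$ and $G_{23}=F_2$ by Lemma~\ref{lem:G}(3). For all other $s$, the function $G^s$ vanishes on the square.

The claim expands to
\[u_j\wedge u_{j+1}+u_j'\wedge u_{j+1}'=u_j\wedge u_j'+u_{j+1}\wedge u_{j+1}'.\]
The alternating sum over $j$ telescopes to $\omega(a,a,z)+\omega(a,a,z+1)=w_z\wedge w_{z+1}$. As $\omega(a,a,a)=0$, the proposition follows from~\eqref{eq:pf}.
\end{proof}

In Example~\ref{ex:tri}, for instance, take $(a,b,c)=(-2,1,2)$. Then $w_{-2}=0$, and $w_{-1},\dots,w_2$ are $(1,0,0)$, $(3,1,0)$, $(5,7,1)$, $(7,21,5)$. The formula gives $f^\Delta_{(3,1,1)}(6)=24-5=19$.

\subsection{The proof of Theorem~\ref{thm:tri}}\label{sec:proof}
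Let $D=D^\Delta$. The map $\rho(a,b,c)=(b-m,c-m,a)$ preserves $D$, its walls and equation~\eqref{eq:cube}. It sends $(\sigma v,t+2m)$ to $(v,t)$. We must show that $F\circ\rho=F$ and that $F$ takes values in $R$.

\emph{Periodicity.} Fix $s<c\le s+m$, let $G=G^s$, and consider the following $m$ points of $T^s$:
\begin{multline}\label{eq:line}
(s,s,c),\ (s-1,s-1,c),\ \dots,\ (c-m,c-m,c),\\
(c-m-1,c-m,c-1),\ \dots,\ (s+1-m,c-m,s+1).
\end{multline}
On the first line $G$ equals $F(s,s+1,c)$, by Lemma~\ref{lem:G}(2). Each later step goes from a point $p$ to $p-\de_1-\de_3$ within a wall, and $p-\de_1\notin D$. The equation $C(p)=0$ of Lemma~\ref{lem:G}(1) therefore reads $G(p)=G(p-\de_1-\de_3)$. So $G$ is constant along~\eqref{eq:line}. Evaluating it at the last point by Lemma~\ref{lem:G}(3), we get
\[F(s,s+1,c)=F(s+1-m,c-m,s)=(F\circ\rho)(s,s+1,c).\]
Proposition~\ref{prop:pf} applies to both $F$ and $F\circ\rho$, so $F=F\circ\rho$.

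\emph{The Laurent property.} By Proposition~\ref{prop:pf} it suffices to show that $F(s,s+1,c)\in R$, that is, that $G(p)\in R$ for one point $p$ of~\eqref{eq:line}. The heights of these $m$ points decrease in steps of $2$. Hence one of them has height $\eta$ or $\eta+1$ for some $\eta\equiv-m\pmod{2m}$. By periodicity, the values of $F$ on $D$ at heights $\eta,\eta+1,\eta+2$ are initial variables or $1$, so they are units of $R$. By~\eqref{eq:rec}, the values at heights $\eta-1$ and $\eta+3$ lie in $R$.

We show that $G(p)\in R$ for every $p=(a,b,z)\in T^s$ of height $\eta$, $\eta+1$ or $\eta+2$. We use induction on $z-b$, and for each value of $z-b$ we treat height $\eta+1$ first. If $b=s$, then $G(p)=F(p+\de_2)\in R$. If $z=s+1$, then $G(p)=F(p-\de_3)\in R$. Otherwise we use the equation
\[A(p)=0,\qquad B(p)=0\qquad\text{or}\qquad C(p)=0,\]
according as the height of $p$ is $\eta$, $\eta+1$ or $\eta+2$. Its square stays within these three heights. The corner opposite to $p$ lies in $D$, so the coefficient of $G(p)$ is a unit. Each of the other three corners either lies outside $T^s$ or precedes $p$ in the induction. Thus $G(p)\in R$.\qed

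\begin{remark}
Periodicity alone does not require Section~\ref{sec:pf}. Solving~\eqref{eq:cube} for $F_{23}$ shows, by induction on $b-a$ and then on $c-b$, that the values $F(s,s+1,c)$ determine $F$.
\end{remark}

\section{Groves and harmonic functions}\label{sec:cyl}

We now prove Theorem~\ref{thm:cyl}, so $D=D^\cO$. The \emph{row} of $(a,b,c)$ is $i=b-a$. The points of heights $0,1,2$ are identified with the red, green and blue vertices of $\cS_m$. The shift by $3g$ becomes $\tau=(n,n,-2n)$, so
\begin{equation}\label{eq:shift}
F(p+\tau)=F(p),\qquad \psi^{s+n}(p+\tau)=\psi^s(p).
\end{equation}
Each $\psi^s$ vanishes in row $m$, because $G^s(s-m,s,c)=0$ and in that row $A(p)=G(p)-G(p+\de_1+\de_2)$. By Definition~\ref{def:G} and Lemma~\ref{lem:G}(1), any given instance of~\eqref{eq:mou} holds for $\psi^s$ once $s$ is large.

\subsection{A transfer matrix}
Let $H$ be the graph of green diagonals. Its edges join green points $u$ and $u'=u+\de_\alpha-\de_\beta$ of $D$, where $\alpha\ne\beta$. Define conductances and a Laplacian by
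\[\kappa(u,u')=\frac{F(u)F(u')}{F(u+\de_\alpha)F(u-\de_\beta)},\qquad
(L\varphi)(u)=\sum_{u'\sim u}\kappa(u,u')\bigl(\varphi(u)-\varphi(u')\bigr).\]
The conductances are units of $R$. Put $\varphi^s(a,b,c)=(-1)^a\psi^s(a,b,c)$.

\begin{lemma}\label{lem:harm}
If $u=(a,b,c)$ is a green point in one of the rows $1,\dots,m$, then $(L\varphi^s)(u)=0$ for large $s$.
\end{lemma}

\begin{proof}
Put $P_\alpha=\psi^s(u+\de_\alpha)$ and $N_\alpha=\psi^s(u-\de_\alpha)$. Let $I_{\alpha\beta}$ be $(-1)^a$ times the term of $(L\varphi^s)(u)$ coming from $u'=u+\de_\alpha-\de_\beta$, or zero if $u'\notin D$. Then
\begin{equation}\label{eq:cur}
\begin{aligned}
I_{12}&=N_2-P_1, & I_{13}&=P_1-N_3, & I_{23}&=N_3+P_2,\\
I_{21}&=N_1-P_2, & I_{31}&=P_3-N_1, & I_{32}&=-N_2-P_3.
\end{aligned}
\end{equation}
Indeed, if $u'\in D$ this is~\eqref{eq:mou} on the square with diagonal $uu'$. If $u'$ is above row $m$, both terms on the right are values in rows $\ge m$ and vanish. The only other case is $I_{12}$ with $u$ in row $1$, where $N_2=P_1$ by Lemma~\ref{lem:G}(2). The six right-hand sides add up to zero.
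\end{proof}

For a green point $u$ below row $m$, put $u^+=u+\de_2-\de_3$. The equation $(L\varphi)(u^+)=0$ expresses $\varphi(u)$ through the value at $u+\de_2-\de_1$, two rows higher, and values at points whose coordinate $c$ is smaller by $1$ or $2$.

Among the green points below row $m$, let $U$ consist of those with $1\le c\le2n$, and $\Gamma$ of those with $c\in\{-1,0\}$. Then $U$ is a fundamental domain for $\tau$, the set $\Gamma$ has one point in each of the $m$ rows, and $\Gamma-\tau\subset U$. For $\varphi$ vanishing in row $m$, the equations with $u\in U$ take the form
\[\varphi|_U=W_0\,\varphi|_U+W_1\,\varphi|_\Gamma,\]
where $W_0$ and $W_1$ have entries in $R$ and $W_0$ is nilpotent. Define $E\colon K^U\to K^\Gamma$ by $(E\varphi)(u)=\varphi(u-\tau)$, and set
\[M=(-1)^nE(I-W_0)^{-1}W_1,\qquad Y_s=\varphi^s|_\Gamma .\]
Thus $M$ is an $m\times m$ matrix over $R$. By Lemma~\ref{lem:harm} and~\eqref{eq:shift},
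\begin{equation}\label{eq:Y}
Y_{s+n}=MY_s\qquad\text{for large }s.
\end{equation}

\subsection{Cylindric groves}
We use the all-minors matrix-tree theorem for a line bundle. See \cite[Section~4]{KW2}, where it is phrased in terms of a Schur complement; it goes back to~\cite{Cha,For}.

\begin{theorem}\label{thm:mtt}
Let a finite graph have conductances $\kappa_e$, and nonzero scalars $\theta_e$ on oriented edges that are inverted when the orientation is reversed. Write $\theta(\gamma)$ for their product along a path $\gamma$. Let $X,X'$ be disjoint nonempty vertex sets of equal size. In the matrix of the operator
\[(L_\theta\varphi)(u)=\sum_{e\colon u\to u'}\kappa_e\bigl(\varphi(u)-\theta_e\varphi(u')\bigr),\]
delete the rows indexed by $X$ and the columns indexed by $X'$. Up to an overall sign, the determinant is
\[\sum_S\operatorname{sgn}(S)\prod_{e\in S}\kappa_e\prod_{\text{paths }\gamma}\theta(\gamma)\prod_{\text{cycles }\gamma}\bigl(2-\theta(\gamma)-\theta(\gamma)^{-1}\bigr).\]
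Here $S$ runs over spanning subgraphs in which each component is either a tree with exactly one vertex in each of $X$ and $X'$, or a graph with one cycle and no vertex in $X\cup X'$. The paths run in these trees from $X'$ to $X$, and $\operatorname{sgn}(S)$ is the sign of the resulting bijection with respect to fixed orderings.
\end{theorem}

\begin{proposition}\label{prop:Q}
We have $\det(\lambda I-M)=Q(\lambda)$ and $\det M=J_0=J_m=1$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:mtt} to $H/\Z\tau$ and the operator induced by $L$ on functions with $\varphi(u+\tau)=\theta\varphi(u)$. Take for $X$ and $X'$ the $n$ bottom and $n$ top vertices. Such functions satisfy $\varphi|_\Gamma=\theta E\varphi|_U$. So, up to a sign and a power of $\theta$, the minor is $\prod_{u\in U}\kappa(u,u^+)$ times
\[\det(I-W_0-\theta W_1E)=\det\bigl(I-(-1)^n\theta M\bigr).\]

Only forests contribute to the sum: a contractible cycle has weight zero, and a noncontractible one would meet the paths from top to bottom. These forests are exactly the green parts of groves. Indeed, after the boundary segments are contracted, the red--blue diagonals form the planar dual of $H$ in the strip. Hence the diagonals complementary to such a forest form one tree between each two consecutive green trees, and this tree reaches both boundary lines.

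Raising $h$ by one moves the lower end of each of the $n$ paths by $-3e_{23}$. This composes the bijection with an $n$-cycle and divides $\prod\theta(\gamma)$ by $\theta$. Consequently
\begin{equation}\label{eq:det}
\det\bigl(I-(-1)^n\theta M\bigr)=\pm\theta^N\sum_\Phi\bigl((-1)^{n-1}\theta\bigr)^{m-h(\Phi)}\,\frac{\prod_{e}\kappa_e}{\prod_{u\in U}\kappa(u,u^+)}
\end{equation}
for some integer $N$, where $e$ runs over the green edges of $\Phi$ modulo $\tau$. This holds for arbitrary $\tau$-invariant conductances with $\kappa(u,u^+)\ne0$.

Let $\Phi_0$ be the grove whose green edges are the $uu^+$. These have direction $(1,1,-2)$ in $\cS_m$, so $h(\Phi_0)=m$. If all other conductances are set to zero, then only $\Phi_0$ contributes to~\eqref{eq:det}, and $W_0+\theta W_1E$ is strictly triangular when $U$ is ordered by rows. Hence the factor $\pm\theta^N$ equals $1$.

Every non-boundary vertex has degree $2$ in $\Phi_0$, so $\wt(\Phi_0)=1$. Replacing the red--blue diagonal of a lozenge by the green diagonal $e$ multiplies $\prod x_v^{\deg(v)-2}$ by $\kappa_e$. The fraction in~\eqref{eq:det} is therefore $\wt(\Phi)$. With $\mu=(-1)^n\theta$ we obtain
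\[\det(I-\mu M)=\sum_h(-\mu)^{m-h}J_h.\]
This gives $0\le h(\Phi)\le m$, $J_m=1$ and $\det(\lambda I-M)=Q(\lambda)$. Finally, reflect the strip in a line perpendicular to it through a green vertex. This exchanges red with blue, preserves groves, and replaces $h$ by $m-h$. So $J_0=1$ as well.
\end{proof}

\subsection{Integrability}

\begin{lemma}\label{lem:lin}
For each $p\in D$ there is a linear form on $K^\Gamma$ that takes $Y_s$ to $\psi^s(p)$ for all large $s$.
\end{lemma}

\begin{proof}
This is clear in row $m$ and for $p\in U$. It extends to all green points by~\eqref{eq:shift} and~\eqref{eq:Y}, since $M$ is invertible. A red or blue point below row $m$ has the form $u\pm\de_3$ with $u$ green. The formulas for $I_{23}$ and $I_{31}$ in~\eqref{eq:cur}, which hold in row $0$ too, express its value through green values and a red or blue value one row higher. This settles heights $0,1,2$. The equations $A=0$ then give all other heights by induction in both directions.
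\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
Let $(v,t)$ correspond to $(a_0,a_0+i,c)$. Fix $a\ge a_0$, and define $\Psi$ and $\omega$ as in Section~\ref{sec:pf} for the point $(a,a+i,c)$. We first show that their values at $(a',a',c)$ do not depend on $a'\le a$. For $\Psi$ this is Lemma~\ref{lem:G}(2).

Let $a'<a$, and put $u_j=\Psi(a',a'+j,c)$ and $u_j'=\Psi(a'+1,a'+j,c)$. Every $G^s$ with $s\ge a$ satisfies $A=0$ at each point $(a',b,c)\in D$. This holds by definition for $b<s$, because $G_0=F_2$ and $G_1=F_{12}$ for $b=s$, and trivially for $b>s$. By~\eqref{eq:mou}, $(u_j-u'_{j+1})\wedge(u_j'+u_{j+1})=0$ for $1\le j\le m$; for $j>m$ the first factor vanishes. That is,
\[u_j\wedge u_{j+1}+u'_j\wedge u'_{j+1}+u_j\wedge u_j'+u_{j+1}\wedge u'_{j+1}=0 .\]
Taking the alternating sum over $j\ge1$ and using $u_1'=u_0$ gives $\omega(a',a',c)=\omega(a'+1,a'+1,c)$.

With $p_0=(a_0,a_0,c)$, formula~\eqref{eq:pf} now becomes
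\[F(a,a+i,c)=\Pf\bigl(\Psi(p_0),\omega(p_0)\bigr).\]
The right side is a linear combination, with coefficients independent of $a$, of determinants
\[\det\bigl(\psi^{a+\alpha}(p_0+j_\beta\de_2)\bigr)_{0\le\alpha,\beta<i},\qquad 0\le j_\beta<m .\]
By Lemma~\ref{lem:lin}, for large $a$ it is a fixed linear function of $Y_a\wedge\dots\wedge Y_{a+i-1}$. By~\eqref{eq:Y}, replacing $a$ by $a+n$ multiplies this vector by $\bigwedge^iM$. The characteristic polynomial of $\bigwedge^iM$ is $Q^{[e_i]}$, by Proposition~\ref{prop:Q}. Since $a=a_0+\ell n$ corresponds to $(v+\ell g,\,t+2\ell n)$, the Cayley--Hamilton theorem proves~(1).

For~(2), let $P\in R[\lambda]$ be the characteristic polynomial of $(\bigwedge^iM)^3$. It is monic with constant term $\pm1$. By the above, for each $t'\equiv\epsilon_v\pmod3$ the sequence $f^\cO_v(t'+6n\ell)=f^\cO_{v+3\ell g}(t'+6n\ell)$ eventually satisfies the recurrence with characteristic polynomial $P$. Taking $t'=t,t+3,\dots,t+6n-3$ shows that $f^\cO_v(t+3\ell)$ eventually satisfies the recurrence with characteristic polynomial $P(\lambda^{2n})$.
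\end{proof}

\end{document}
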